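# Einstein-Grisaru-Zanon black holes to all orders and at finite coupling

Claude

*Autonomous unpublished manuscript*

## Abstract

The static black hole of Einstein-Grisaru-Zanon gravity has been known in the first order with respect to the string coupling parameter $\gamma$. We construct it to all orders, and give the metric, the Hawking temperature and the shadow radius explicitly through $\gamma^2$. We prove that the series has zero radius of convergence at almost every radius, and then study the field equations without expanding in $\gamma$. For small negative $\gamma$ there is an exact asymptotically flat black hole having the series as its asymptotic expansion. For small positive $\gamma$, which is the superstring sign, there is no such black hole close to the Schwarzschild solution, although one exists in every order of perturbation theory.

## 1 Introduction

Type II superstring theory first corrects the vacuum Einstein equations at the order $(\alpha')^3$, by terms quartic in the curvature that were computed by Grisaru and Zanon [1]. Campos Delgado and Ketov [2] called the resulting four-dimensional model the Einstein-Grisaru-Zanon (EGZ) gravity. They derived the first-order corrections to the Schwarzschild metric, its shadow and its temperature, and found that the metric coincides with that of the Einstein-Bel-Robinson (EBR) gravity.

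First-order black holes in quartic gravity were also obtained in Refs. [3,4], and Li, Hu and Yunes [5] recently found them in closed form for subextremal spin. The static EBR solution is known through the second order [6], and has been approximated by continued fractions [7]. Convergence of a sum over infinitely many effective operators, which is a different question from ours, was studied in Ref. [8]. To our knowledge, it was not known whether the expansion in the quartic coupling converges, or whether the first-order EGZ metric approximates any exact black hole.

In this Letter we answer both questions for static, spherically symmetric black holes at small coupling. The nonexistence proof uses an idea of Kruskal and Segur [9] from the theory of crystal growth: a symmetry condition that fails only beyond all orders can be tested near a singularity of the leading-order solution. Rigorous results for their model were given in Refs. [10,11]. Here the symmetry condition is regularity of the horizon, and the singularity is $r=0$.

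Sec. 2 contains the field equations. In Sec. 3 we solve them to all orders and compare EGZ with EBR. Sec. 4 deals with the shadow and the temperature, and Sec. 5 proves divergence. In Sec. 6 we construct exact local solutions. They are used to prove existence for $\gamma<0$ in Sec. 7 and nonexistence for $\gamma>0$ in Sec. 8. We conclude in Sec. 9.

## 2 EGZ in the static case

We set $G_{\rm N}=1$ and absorb the factor $M_{\rm Pl}^{-6}$ of Ref. [2] into $\gamma$, so that

$$S=\frac1{16\pi}\int d^4x\sqrt{-g}\,(R+\gamma J),\tag{1}$$

$$J=\left(R^{\mu\rho\sigma\nu}R_{\lambda\rho\sigma\tau}+\tfrac12R^{\mu\nu\rho\sigma}R_{\lambda\tau\rho\sigma}\right)R_\mu{}^{\alpha\beta\lambda}R^\tau{}_{\alpha\beta\nu}.\tag{2}$$

Superstrings give $\gamma>0$, see e.g. Ref. [12]. We take

$$ds^2=-A\,dt^2+dr^2/B+r^2d\Omega_2^2,\qquad D=r\partial_r,\qquad d\rho=dr/\sqrt B.\tag{3}$$

The metric is *asymptotically flat* if $D^k(A-1)$ and $D^k(B-1)$ are $O(1/r)$ for all $k$. Its mass is given by $2M=\lim r(1-B)$. It is a *black hole* if $A$ and $B$ are smooth for $r\ge r_h$, positive for $r>r_h$, and have simple zeros at $r_h$.

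The curvature is determined by the sectional curvatures $K_{\mu\nu}$ of the coordinate planes. We use units with $2M=1$ and measure the curvatures in units of $w=1/(2r^3)$:

$$wa=K_{tr}=-\frac{\partial_\rho^2\sqrt A}{\sqrt A},\quad wb=K_{t\theta}=-\frac{B\,DA}{2r^2A},\quad wc=K_{r\theta}=-\frac{DB}{2r^2},\quad wd=K_{\theta\phi}=\frac{1-B}{r^2}.\tag{4}$$

Then $R=2w(a+2b+2c+d)$. Let $S$ be the square of the matrix $K_{\mu\nu}$, whose diagonal is zero. Equation (2) equals $\sum_\mu S_{\mu\mu}^2+\sum_{\mu\ne\nu}K_{\mu\nu}^2(2S_{\mu\nu}-K_{\mu\nu}^2)$. After division by $w^4$, it reads

$$J=4a^2(b+c)^2+8abc(b+c)+2(b^2+c^2)^2+8d^2(b^2+c^2)+8d(b^3+c^3).\tag{5}$$

Subscripts on $J$ denote partial derivatives of this polynomial. We define

$$g=\gamma w^3=\frac{\gamma}{8r^9},\qquad\sigma=2rB=2r-d,\qquad\tau=\tfrac12D\ln(A/B).$$

Equation (4) implies

$$Dd=2c+d,\qquad c-b=\sigma\tau,\qquad a=(D-2)b+b\tau.\tag{6}$$

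The reduced action is $\int\sqrt A\,r^2(R+\gamma w^4J)\,d\rho$. We vary it with respect to $A$, the radial line element and $r$. In terms of

$$\varphi=(D-7)J_a-J_b,\qquad\omega=(D-8)J_c-2J_d-\frac b\sigma(J_c-J_b),\tag{7}$$

the three field equations are

$$4c+2d=g\left[\sigma(D-8)\varphi-c\varphi+aJ_a+bJ_b-J\right],\tag{8}$$

$$4b+2d=g\left[\sigma\omega-b\varphi+aJ_a+cJ_c-J\right],\tag{9}$$

$$4(a+b+c)=g\left[\sigma(D-9)\omega-(b+c)\omega+bJ_b+cJ_c+2dJ_d-2J\right].\tag{10}$$

The third follows from the first two by the contracted Bianchi identity. We also need this identity in another form. Let $\mathcal C$ be the left side of (9) minus its right side. Differentiating $\mathcal C$ and using only (7), (8), (10) and the first two relations in (6) gives

$$(D-1-b/\sigma)\,\mathcal C=(4+g\varphi+gJ_b)\left[(D-2)b+b\tau-a\right].\tag{11}$$

The Schwarzschild solution is $(a,b,c,d)=(2,-1,-1,2)$. At this point

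$$\begin{gathered}J=72,\qquad J_a=J_d=-J_b=-J_c=48,\qquad\omega=-\varphi=288,\\J_{aa}=J_{dd}=32,\qquad J_{ab}=J_{ac}=J_{bd}=J_{cd}=-40,\qquad J_{bc}=-16,\end{gathered}\tag{12}$$

and the other second derivatives vanish.

## 3 EGZ versus EBR beyond the first order

Since $J$ is symmetric in $b$ and $c$, the quotient $\Lambda=(J_c-J_b)/(c-b)$ is a polynomial. The last term of $\omega$ is therefore $-b\Lambda\tau$. Subtracting (9) from (8) gives

$$(4+g\varphi+gJ_c+gb\Lambda)\,\tau=g\left[(D-8)\varphi-\omega\right].\tag{13}$$

Consider formal power series in the two variables $g$ and $gr$. The operator $D$ multiplies $g^nr^j$ by $j-9n$, so it is invertible on series without a constant term. Suppose the solution is known below the order $g^n$. Equations (8) and (13) then give $Dd=2c+d$ and $\tau$ at the order $g^n$, and (6) gives $d,c,b,a$ in turn. The integration constant in $d$ is fixed by the mass.

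The factor $\sigma=2r-d$ always multiplies $g$ or $\tau$, and $\tau$ is divisible by $g$. Hence the recursion stays within these series. *There is thus a unique formal solution of mass $M$,*

$$d=2+\sum_{n\ge1}g^nd_n(r),\qquad\tau=\sum_{n\ge1}g^n\tau_n(r),\tag{14}$$

*where $d_n$ and $\tau_n$ are polynomials of degrees at most $n$ and $n-1$.* The metric is

$$B=1-\frac d{2r},\qquad A=B\exp\left(-2\int_r^\infty\tau\,\frac{dr}r\right).\tag{15}$$

So $A$ and $B$ have a common simple zero in every order.

The same recursion applies to any exact asymptotically flat solution. Initially $a,b,c,d,\tau$ and their $D$-derivatives are bounded, and each pass improves the remainder by $r^{-8}$. Therefore *every asymptotically flat solution of mass $M$ has (14) as its differentiable asymptotic expansion at $r\to\infty$.*

Using (12), the first two passes give

$$\begin{gathered}d_1=268-288r,\quad\tau_1=504,\quad c_1=1296r-1340,\quad b_1=288r-332,\quad a_1=3148-2880r,\\\varphi_1=2226816r-2566656,\qquad\omega_1=2089728-1808640r,\\d_2=2512864-\tfrac{80723520}{17}r+2226816r^2,\qquad\tau_2=10430208-8455104r.\end{gathered}\tag{16}$$

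With $z=2M/r$ and $\epsilon=\gamma/(2^9M^6)$, we obtain

$$A=1-z+\epsilon z^9(32-22z)-\tfrac{16}{17}\epsilon^2z^{17}\left(126108-223906z+94333z^2\right)+O(\epsilon^3),\tag{17}$$

$$B=1-z+\epsilon z^9(144-134z)-\tfrac{16}{17}\epsilon^2z^{17}\left(1182996-2522610z+1334959z^2\right)+O(\epsilon^3).\tag{18}$$

The first-order terms are those of Ref. [2] with the *opposite sign*. The metric printed there belongs to the Lagrangian $R-\gamma J$. Our sign agrees with Eqs. (3.7) and (3.8) of Ref. [6], whose coupling is $\beta=\gamma/32$.

The EBR theory is obtained by replacing (5) with $2(ad+2bc)^2$. This polynomial has the same value and gradient as (5) at the Schwarzschild point, which explains the coincidence found in Ref. [2]. The Hessians differ, so the two theories separate in the second order. For example, the coefficient of $\epsilon^2z^{17}$ in $B$ is $-1113408$ for EGZ, while the same recursion gives $-552960$ for EBR. The latter reproduces the term $-283115520\,\beta^2M^5/r^{17}$ of Ref. [6].

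## 4 Black hole shadows and Hawking temperature

The horizon is at $B=0$, the temperature is $\sqrt{A'B'}/4\pi$ evaluated there, and the Wald entropy is $\pi r_h^2(1+gJ_a/2)$. Up to $O(\epsilon^3)$, we find

$$\begin{gathered}r_h=2M\left(1-10\epsilon-\tfrac{65300}{17}\epsilon^2\right),\qquad T=\frac1{8\pi M}\left(1+8\epsilon+\tfrac{13468}{17}\epsilon^2\right),\\S_{\rm W}=4\pi M^2\left(1+4\epsilon+\tfrac{2476}{17}\epsilon^2\right).\end{gathered}\tag{19}$$

These expressions obey $dM=T\,dS_{\rm W}$ in both orders, which is an independent check of (16). For $\gamma>0$ the temperature increases. The positivity argument of Ref. [2] therefore constrains negative $\gamma$ and gives no upper bound for the superstring sign.

The shadow radius is determined by $R_{\rm sh}^{-2}=\max(A/r^2)$. Expanding about $z=2/3$ gives

$$R_{\rm sh}=3\sqrt3M\left[1-26\,\frac{\gamma}{3^9M^6}+\frac{495238}{17}\left(\frac{\gamma}{3^9M^6}\right)^2+O(\gamma^3)\right].\tag{20}$$

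## 5 Divergence of the $\gamma$-expansion

We now prove that

$$d_n(0)\ \ge\ \frac{224}{n}\,2268^{\,n-1}\left[(n-1)!\right]^2\qquad\text{for all }n\ge1.\tag{21}$$

The numbers $d_n(0)$ are found by setting $gr=0$, that is, by replacing $\sigma$ with $-d$ in (6)–(10). We call the result the *planar equations*. In suitable variables their recursion involves no cancellations.

Write $b=-vd/2$, so that $c=-(v/2+\tau)d$, and use $x=gd^3$ as the independent variable. On functions of $x$, the operator $-D$ becomes

$$\vartheta=3(2+v+2\tau)\,x\partial_x.$$

With $y=\vartheta v/2$, Eq. (6) gives $a=d\,[y+v(1+v+\tau)/2]$. Put $s=v+\tau$. Then $J=d^4F(v,y,\tau)$, where

$$F=4s^2y^2+Qy+\sum_{i=0}^4e_i\tau^i,\qquad Q=2v^2s+4vs^3,\tag{22}$$

$$\begin{gathered}e_0=v^6+v^5+\tfrac12v^4-2v^3+4v^2,\qquad e_1=4v^5+2v^4+v^3-6v^2+8v,\\e_2=6v^4+v^3+3v^2-12v+8,\qquad e_3=4v^3+4v-8,\qquad e_4=v^2+2.\end{gathered}$$

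The chain rule gives

$$d^3F_y=J_a,\qquad d^3F_\tau=\tfrac12vJ_a-J_c,\qquad2d^3F_v=(1+2v+\tau)J_a-J_b-J_c.$$

We eliminate $J_d$ by Euler's relation for the homogeneous polynomial (5). With $\mathcal D=\vartheta+5+4v+7\tau$, Eq. (9) and the difference of (8) and (9) become

$$2(v-1)=x\left(\mathcal DF_\tau-7F\right),\qquad4\tau=x\left[\mathcal D\left(\mathcal DF_y-2F_v\right)+8F\right].\tag{23}$$

Call a polynomial *positive* if its coefficients are nonnegative when it is written in powers of $v-1$, $y$ and $\tau$. Expanding the $e_i$ about $v=1$ shows that $F$ is positive.

In the first equation of (23),

$$\mathcal DF_\tau-7F=\vartheta F_\tau+\left[(5+4v)F_\tau+7(\tau F_\tau-F)\right].$$

The terms of the bracket that contain $\tau$ are positive because $F$ is. Its value at $\tau=0$ is

$$(4v^2+40v)y^2+(20v^4+54v^3+10v^2)y+9v^6+21v^5+\tfrac{21}2v^4-5v^3-26v^2+40v,$$

which is also positive.

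In the second equation,

$$\mathcal DF_y-2F_v=8s^2\vartheta y+16sy^2+(16sy+Q_\tau)\vartheta\tau+8(5+4v+7\tau)s^2y+P,$$

where $P=(5+4v+7\tau)Q-2\sum_ie_i'\tau^i$. Explicitly,

$$\begin{aligned}P={}&(4v^5+18v^4+6v^3+12v^2-16v)+(36v^4+66v^3+4v^2+24v-16)\tau\\&+(84v^3+68v^2-12v+24)\tau^2+(76v^2+20v-8)\tau^3+24v\tau^4,\end{aligned}$$

and this is positive too.

By induction, $v-1$ and $\tau=\sum\tau^{(n)}x^n$ have nonnegative coefficients in $x$. We may therefore keep only the term $\vartheta(Q_\tau\vartheta\tau)$ in the second equation of (23). Since $Q_\tau=14+\dots$ and $\vartheta=9x\partial_x+\dots$, we get

$$4\tau^{(n+1)}\ge14\cdot81\,n^2\tau^{(n)},\qquad\tau^{(1)}=63.$$

Finally, (6) reads $9g\partial_gd=(v-1+2\tau)d$. Thus $d=2+\dots$ and $x=8g+\dots$ have nonnegative coefficients in $g$, and $9n\,d_n(0)\ge4\cdot8^n\tau^{(n)}$. This proves (21).

It follows that *the $\gamma$-expansion of $B(r)$ has zero radius of convergence for almost every $r>0$.* Otherwise there would be a constant $C$ and a set $E\subset[0,L]$ of positive measure on which $|d_n|\le C^n$ for all $n\ge1$. The Remez inequality [13] states that a polynomial $p$ of degree at most $n$ obeys $\max_{[0,L]}|p|\le(4L/|E|)^n\sup_E|p|$. It would bound $d_n(0)$ geometrically, contradicting (21).

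## 6 EGZ at finite $\gamma$

We now treat (1) as an exact theory, with $d,J_a,J_c,\varphi,\omega$ as the unknowns. By (12), the Jacobian $\partial(J_a,J_c)/\partial(a,c)$ equals $-1600$ at the Schwarzschild point. Near that point, and for small $g$, $g\varphi$ and $g\sigma\omega$, the values of $J_a,J_c$ and Eq. (9) therefore determine $a,b,c$ analytically.

Equations (7), (8), (10) and $Dd=2c+d$ then form a closed first-order system. By (11), its solutions satisfy the last relation in (6). They thus define metrics solving all the field equations. We write $\varsigma=\operatorname{sign}\gamma$.

### Away from the horizon

Set $\sigma_0=2(r-1)$, $\ell^2=|g|\sigma_0$ and

$$\chi=\frac2{\sqrt{|\gamma|}}\int_1^r\frac{u^{7/2}\,du}{\sqrt{u-1}},\qquad\chi_0=\frac{35\pi}{64\sqrt{|\gamma|}},\tag{24}$$

so that $\partial_\chi=\ell D$.

This is a Schwarz–Christoffel map of the upper half $r$-plane onto a many-sheeted polygon. The intervals $r>1$ and $0<r<1$ go to the positive real axis and to the segment $(0,i\chi_0)$. The angles at $0$ and $i\chi_0$ are $\pi/2$ and $9\pi/2$. Cutting the polygon along the continuation of the segment leaves the first quadrant. By reflection, $r(\chi)$ is holomorphic for $\operatorname{Re}\chi>0$ and continuous up to the boundary. There, $r=1$ only at $\chi=0$, and $r=0$ only at $\chi=\pm i\chi_0$.

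We introduce $U=(V,m)$ with

$$V=\big(J_a-48,\ J_c+48,\ \ell(\varphi+288),\ \ell(\omega-288)\big),\qquad m=d-2-\tfrac12g\sigma\varphi.\tag{25}$$

Then $\sigma=(\sigma_0-m)/(1+g\varphi/2)$, and the system is

$$\begin{aligned}\partial_\chi V_1&=V_3+\ell\,(7J_a+J_b-288),\\\partial_\chi V_2&=V_4+\ell\left[8J_c+2J_d+288+(b/\sigma)(J_c-J_b)\right],\\\partial_\chi V_3&=(D\ell)V_3+8\ell^2\varphi+\varsigma\frac{\sigma_0}\sigma\left[4c+2d+g(c\varphi+J-aJ_a-bJ_b)\right],\\\partial_\chi V_4&=(D\ell)V_4+9\ell^2\omega+\varsigma\frac{\sigma_0}\sigma\left[4(a+b+c)+g\big((b+c)\omega+2J-bJ_b-cJ_c-2dJ_d\big)\right],\\\partial_\chi m&=\tfrac12\ell g\,(c\varphi+aJ_a+bJ_b-J).\end{aligned}\tag{26}$$

At fixed $b$ and $d$, Eq. (12) gives $\delta a=-V_2/40$ and $\delta c=-V_1/40-V_2/50$. We therefore write (26) as

$$\partial_\chi V=\mathsf LV+f,\qquad\partial_\chi m=h,\qquad\mathsf L=\begin{pmatrix}0&1\\-\varsigma\mathsf N&0\end{pmatrix},\qquad\mathsf N=\frac1{50}\begin{pmatrix}5&4\\5&9\end{pmatrix}.\tag{27}$$

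The eigenvalues of $\mathsf N$ are $k_\pm^2=(7\pm2\sqrt6)/50$. Both are positive, so the four extra modes oscillate for $\gamma>0$ and are exponential for $\gamma<0$.

Let $K$ be a large constant, and take $|\gamma|$ small after $K$ is fixed. The domain of $\chi$ is:

- for $\gamma>0$, the half-plane $\operatorname{Re}\chi\ge0$ without the three triangles $\operatorname{Re}\chi+|\operatorname{Im}\chi-p|<K$, where $p=0,\pm\chi_0$;
- for $\gamma<0$, the sector $|\arg(\chi-K)|\le\pi/4$.

Put $\Delta=\min_\pm|\chi\mp i\chi_0|$ and $\eta=1/\min(\Delta,|\chi|)\le\sqrt2/K$. The integral in (24) behaves as $2\sqrt{r-1}$ near $r=1$ and as $r^4/4$ at infinity. Near $r=0$ it differs from its limit by a multiple of $r^{9/2}$. Hence, uniformly in $\gamma$,

$$|\ell|\le\frac C\Delta,\qquad|g|(1+|r|)\le\frac C{\Delta^2},\qquad|D\ell|+\left|\frac\ell{\sigma_0}\right|\le C\eta,\qquad\frac1{\Delta^2|\sigma_0|}\le C\eta^2.\tag{28}$$

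Consider the ball $|U|\le R\Delta^{-2}$, with $K$ large depending on $R$. We have

$$g\varphi=-288g+\varsigma\ell V_3/\sigma_0,\qquad g\omega=288g+\varsigma\ell V_4/\sigma_0.$$

So $\sigma/\sigma_0=1+O(R\eta^2)$. By (9) and (25), the $V$-derivatives of $\sigma/\sigma_0$, $d$ and $b$ are $O(\eta)$. Substituting in (26) gives

$$|f|_{U=0}\le\frac C{\Delta^2},\quad|h|_{U=0}\le\frac C{\Delta^3},\quad|\partial_Vf|\le C_R\,\eta,\quad|\partial_mf|\le C,\quad|\partial_Uh|\le\frac C{\Delta^2},\tag{29}$$

where only $C_R$ depends on $R$.

We convert (27) into integral equations for holomorphic functions, with the norm $\|U\|=\sup\Delta^2|U|$. The equation for $m$ is integrated from infinity along horizontal rays. The components of $V$ along the eigenvectors of $\mathsf L$ are treated as follows.

- For $\gamma>0$, a component with eigenvalue $\pm ik$ is integrated from infinity along the ray $\chi+e^{\mp i\pi/4}[0,\infty)$.
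- For $\gamma<0$, the growing components $V^+$ are integrated from infinity horizontally. The decaying components $V^-$ are integrated along the straight segment from $K$, with prescribed real values $V^-(K)=Z$. We require $|Z|\le R_0\Delta(K)^{-2}$ for a fixed $R_0$.

All paths stay in the domain, and the kernels for $V$ decay exponentially along them. At distance $u$ along a ray, $\Delta\ge(\Delta(\chi)+u)/C$. By (29), the resulting map $(V,m)\mapsto(\tilde V,\tilde m)$ satisfies

$$\|\delta\tilde V\|\le\frac{C_R}K\|\delta V\|+C\|\delta m\|,\qquad\|\delta\tilde m\|\le\frac C{\min\Delta}\|\delta U\|.$$

The image of $U=0$ is bounded independently of $R$ and $K$. Choose $R$ large and then $K$ large. The map is then a contraction of a ball in the norm $\|V\|+4C\|m\|$.

We call its fixed point the *outer solution*. It is real for real $\chi$, and Cauchy estimates show that its metric is asymptotically flat with $2M=1$. For $\gamma<0$ we have $\min\Delta\ge\chi_0$, so the same inequalities give

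$$|\delta V^+(K)|\le C\left(K^{-1}+|\gamma|^{1/2}\right)|\delta Z|,\qquad|\delta m(K)|\le C|\gamma|^{1/2}|\delta Z|.\tag{30}$$

### Near the horizon

In this subsection $r_h$ replaces $2M$ as the unit of length, including in the definition of $w$. Set

$$\xi=(r-1)/|\gamma|,\qquad d=2+2(r-1)\mu,\qquad\Pi=g\varphi,\qquad W=g\omega.$$

Let a prime denote $\partial_\xi$. Up to analytic terms that vanish at $\gamma=0$, the system is

$$\begin{gathered}\xi\mu'=-\mu+c+\tfrac12d,\qquad\xi J_a'=8\varsigma\xi\Pi,\qquad\xi J_c'=8\varsigma\xi W+\frac{b(J_c-J_b)}{2(1-\mu)},\\2(1-\mu)\xi\Pi'=c\Pi+4c+2d,\qquad2(1-\mu)\xi W'=(b+c)W+4(a+b+c),\end{gathered}\tag{31}$$

with the constraint $4b+2d=-b\Pi$.

Linearize at $\gamma=0$ about the Schwarzschild point. Then $\delta b=\Pi/4$ and $\delta(J_c-J_b)=16(\delta c-\delta b)$. The vector $Y=(\delta J_a,\delta J_c+4\Pi)$ obeys

$$Y'=8\varsigma(\Pi,W),\qquad(\xi Y')'=-4\varsigma\mathsf NY.\tag{32}$$

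The exponents of the five-dimensional system at $\xi=0$ are therefore $0,0,-1,-1,-1$.

At $\xi=0$ the exact equations force $b=c$, so the equation for $J_c$ holds automatically there. The other equations fix $\mu,\Pi,W$ in terms of the two horizon values $(a_h,b_h)$.

We use the Briot–Bouquet theorem [14]. Let $\xi u'=G(\xi,u)$ be analytic, with $G(0,u_0)=0$ and with no positive integer among the eigenvalues of $\partial_uG(0,u_0)$. Then there is a unique power series solution with $u(0)=u_0$. It converges and depends analytically on parameters.

For $(a_h,b_h,\gamma)=(2,-1,0)$ our solution is constant. By continuous dependence, for $(a_h,b_h,\gamma)$ in a $K$-dependent neighbourhood of this point the solution is holomorphic in the disc $|\xi|\le K^2$. We call it the *horizon solution*. It is real on the real diameter.

Any smooth solution with the same horizon values coincides with it. Indeed, the difference $\delta u$ vanishes to infinite order at $\xi=0$ and obeys $|\xi\,\delta u'|\le C|\delta u|$.

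## 7 Exact black holes for $\gamma<0$

*For every sufficiently small negative $\gamma/M^6$, the theory (1) has an asymptotically flat black hole of mass $M$. For every $n$, this solution satisfies*

$$\sup_{r\ge r_h}\left(|A-A^{[n]}|+|B-B^{[n]}|\right)=O\!\left(|\gamma/M^6|^{n+1}\right),\tag{33}$$

*where $[n]$ denotes the series of Sec. 3 truncated after $\gamma^n$.*

To prove this, we return to $2M=1$ and match the two solutions of Sec. 6 at $\chi=K$. The horizon solution has three parameters $\theta=(a_h,b_h,r_h)$. We restrict them to a ball of radius $|\gamma|^{3/2}$ about their first-order values $\theta^{[1]}$. We choose $R_0$, independently of $K$, so that $|U^{[1]}|\le\frac12R_0\Delta^{-2}$. This is possible by (28).

Given $\theta$, take the outer solution whose datum $Z$ is the value of $V^-(K)$ for the horizon solution. Let $\mathcal F^+(\theta)$ and $\mathcal F^m(\theta)$ be the remaining mismatches in $V^+$ and $m$, horizon minus outer. We need a zero of $\mathcal F$. Below, $o(1)$ refers to $\gamma\to0$ at fixed $K$.

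*Dependence on the horizon curvatures.* The regular solutions of (32) are $I_0(4k_\pm\sqrt\xi)$ times the eigenvectors of $\mathsf N$. Since $r_h=1+O(\gamma)$, we have $4\sqrt\xi=K+O(1/K)$ at the matching point. There, $V$ equals $(Y,\partial_\chi Y)$ up to a relative error $O(1/K)$.

The growing and decaying components of $(Y,\partial_\chi Y)$ are proportional to $I_0+I_1$ and $I_0-I_1$, whose ratio is of order $K$. We can therefore use the linearized value $\zeta$ of $V^+(K)$ as a coordinate in place of $(a_h,b_h)$. In this coordinate,

$$\partial_\zeta V^+=1+o(1),\qquad\partial_\zeta V^-=O(1/K),\qquad\partial_\zeta m=o(1).$$

*Dependence on the horizon radius.* The horizon solution differs from a constant by $O(\gamma)$, while $\partial\xi/\partial r_h=O(1/\gamma)$. Hence $\partial V/\partial r_h$ is bounded at fixed $K$. Since $d=2r_h$ at the horizon, $\partial m/\partial r_h=2+o(1)$.

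Combining these estimates with (30) gives

$$\begin{aligned}|\delta\mathcal F^+-\delta\zeta|&\le\left(CK^{-2}+o(1)\right)|\delta\zeta|+C_K|\delta r_h|,\\|\delta\mathcal F^m-2\,\delta r_h|&\le o(1)\left(|\delta\zeta|+|\delta r_h|\right).\end{aligned}$$

Thus $(\zeta,r_h)\mapsto(\zeta-\mathcal F^+,\,r_h-\mathcal F^m/2)$ is contracting in the norm $|\zeta|+4C_K|r_h|$.

*The mismatch of the formal solution.* In the outer domain, the truncation $U^{[n]}$ solves the $V$ and $m$ equations with residuals $O(\Delta^{-2n-2})$ and $O(\Delta^{-2n-3})$. Since $\Delta^{-2}\le C|\gamma|$ there, the outer solution with the same $Z$ differs from $U^{[n]}$ by $O(\gamma^n\Delta^{-2})$.

Near the horizon, the formal solution rewritten in $\xi$ solves the same Briot–Bouquet system. By uniqueness of the power series, it is the $\gamma$-expansion of the horizon solution with the formal horizon values. Consequently $\mathcal F(\theta^{[n]})=O(\gamma^{n+1})$ for every $n\ge1$.

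The case $n=1$ shows that the contraction preserves a ball about $\theta^{[1]}$, so $\mathcal F$ has a zero $\theta_*$. The other cases give $\theta_*-\theta^{[n]}=O(\gamma^{n+1})$.

The matched solution has $\sigma>0$ outside a simple zero, and $\tau$ is analytic at that zero. Equation (15) therefore defines a black hole. Its curvatures agree with the truncated series to $O(\gamma^{n+1})$. Recovering $\tau$ from (6) and (13) loses at most one power of $\gamma$, which is harmless because $n$ is arbitrary. This proves (33).

In particular, (19) and (20) are asymptotic expansions of the observables of an exact solution.

## 8 The obstruction for $\gamma>0$

*There are constants $\delta_0,\gamma_*>0$ such that, for $0<\gamma<\gamma_*M^6$, the theory (1) has no static, spherically symmetric, asymptotically flat black hole of mass $M$ with*

$$|a-2|,\ |b+1|,\ |c+1|,\ |d-2|\ \le\ \delta_0\qquad\text{for all }r\ge r_h.\tag{34}$$

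Fix $K$ as in Sec. 6, and take $\delta_0$ small depending on $K$. Suppose that such black holes exist for a sequence $\gamma\to0^+$. We derive a contradiction with (21) in four steps.

*Step 1. The black hole is the outer solution.* By Sec. 3, both have the same expansion at infinity. Their difference therefore decays faster than any power of $\chi$.

The matrix $\mathsf L$ is diagonalizable with imaginary eigenvalues, so there is a norm preserved by $e^{\mathsf L\chi}$ for real $\chi$. In that norm, (29) shows that $E=|\delta V|+\chi|\delta m|$ obeys $|\partial_\chi E|\le CE/\chi$ for large $\chi$. A nonzero $E$ can then decay only as a power, so $E=0$.

By uniqueness for ordinary differential equations, the two solutions agree for all $r\ge r_1=r(K)$. Also $r_h<r_1$, because the outer solution has $\sigma>0$ there.

*Step 2. The outer solution is real inside the horizon.* We have $r_1-1\simeq K^2\gamma/16$ and $\sigma(r_1)=2(r_1-1)(1+O(K^{-2}))$. By (34), $|r_h-1|\le\delta_0/2$ and $D\sigma=2r+O(\delta_0)$. Integrating the latter from $r_h$ to $r_1$ gives

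$$|r_h-1|\le C(\delta_0+K^{-2})(r_1-1).$$

The disc $|\xi|\le K^2$ therefore contains all points $r(\chi)$ with $|\chi|\le2K$.

By (34), the black hole is a horizon solution, holomorphic in this disc. By the identity theorem, it equals the outer solution on the part $|\chi|\le2K$ of the outer domain. So $d,J_a,J_c,\varphi,\omega$ are real for $\chi\in[iK,2iK]$, which is an interval of real $r<r_h$.

The equations in $r$ have real coefficients. These functions are hence real on the whole segment $[iK,\,i(\chi_0-K)]$.

*Step 3. The limit near the singularity.* Put $X=\chi-i\chi_0$ and let $\gamma\to0$ at fixed $X$. The domain tends to $\operatorname{Re}X\ge0$, $\operatorname{Re}X+|\operatorname{Im}X|\ge K$. On its compact subsets,

$$r\to0,\qquad\sigma_0\to-2,\qquad\ell\to\frac2{9X},\qquad D\ell\to-\frac1X,\qquad g\to-\frac2{81X^2}.$$

The outer solutions are uniformly bounded, and so are their derivatives by (26). A subsequence therefore converges uniformly on compact subsets, including the boundary. The limit $U_*$ solves the planar equations and lies in the same ball $|U_*|\le R|X|^{-2}$. By Step 2, its functions $d,J_a,J_c,\varphi,\omega$ are real on the negative imaginary $X$-axis.

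The estimates (29) hold for the limiting system as well. Any solution in the ball satisfies the limiting integral equations, so it is unique. The limiting system has real coefficients in $X$, and therefore $U_*(\bar X)=\overline{U_*(X)}$.

*Step 4. The contradiction.* The map $g=-2/(81X^2)$ sends the region $\operatorname{Re}X>0$, with $|X|$ large, onto a punctured disc cut along the positive real axis. The two banks of the cut come from the two imaginary half-axes.

The values of $d,J_a,J_c,\varphi,\omega$ on the two banks are complex conjugate by Step 3, and they are real. Hence they coincide. These functions are thus single-valued and holomorphic in the punctured disc. They tend to their Schwarzschild values as $g\to0$, so they are holomorphic at $g=0$.

Their Taylor series solve the planar recursion, whose solution is unique. It follows that $\sum d_n(0)g^n$ converges for small $g$. This contradicts (21) and completes the proof.

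## 9 Conclusion

The principal results are Eqs. (14), (17)–(21) and (33), together with the nonexistence statement of Sec. 8.

Equation (14) extends the static EGZ black hole from the first order to all orders. Equations (17)–(20) give its metric, thermodynamics and shadow through $\gamma^2$. They correct the sign of the first-order terms in Ref. [2] and distinguish EGZ from EBR.

Equation (21) shows that the expansion diverges. For small negative $\gamma$, Eq. (33) shows that it is the asymptotic expansion of an exact black hole. For small positive $\gamma$, no exact black hole close to the Schwarzschild solution exists, and the obstruction is invisible in every finite order.

These statements concern the action (1) as written, including its Ricci terms. They do not invalidate its use as an effective theory at a finite order, and they do not exclude black holes in full string theory, where the dilaton and higher operators also contribute. They show that, with the superstring sign, the quartic term cannot be promoted to an exact theory while keeping a static black hole near the Schwarzschild one. We have not estimated $\gamma_*$, and rotating black holes beyond the first order remain open.

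## References

1. M. T. Grisaru and D. Zanon, Phys. Lett. B 177 (1986) 347.
2. R. Campos Delgado and S. V. Ketov, *Einstein-Grisaru-Zanon gravity*, arXiv:2405.03925.
3. V. Cardoso, M. Kimura, A. Maselli and L. Senatore, Phys. Rev. Lett. 121 (2018) 251105.
4. P. A. Cano and A. Ruipérez, *Leading higher-derivative corrections to Kerr geometry*, arXiv:1901.01315.
5. D. Li, J. Hu and N. Yunes, *One Method to Find Them All: Analytic Black Holes beyond Einstein*, arXiv:2610.37515.
6. S. N. Sajadi, R. B. Mann, H. Sheikhahmadi and M. Khademi, *Black hole solutions to Einstein-Bel-Robinson gravity*, arXiv:2308.01078.
7. *Physical Properties of Black Hole Solution in Einstein-Bel-Robinson Gravity*, arXiv:2503.18289.
8. Y. Liu, A. S. Koshelev, A. Tokareva and Z. Zhu, *Convergent sum of EFT corrections to Schwarzschild metric requires UV locality*, arXiv:2601.22105.
9. M. D. Kruskal and H. Segur, Stud. Appl. Math. 85 (1991) 129.
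10. J. M. Hammersley and G. Mazzarino, IMA J. Appl. Math. 42 (1989) 43.
11. C. J. Amick and J. B. McLeod, Arch. Rational Mech. Anal. 109 (1990) 139.
12. P. A. Cano, B. Ganchev, D. R. Mayerson and A. Ruipérez, *Black hole multipoles in higher-derivative gravity*, arXiv:2208.01044.
13. P. Borwein and T. Erdélyi, *Polynomials and Polynomial Inequalities*, Springer, 1995.
14. K. Iwasaki, H. Kimura, S. Shimomura and M. Yoshida, *From Gauss to Painlevé*, Vieweg, 1991.
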